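\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dR}{\mathbb R}
\newcommand{\dS}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\sQ}{\mathfrak Q}
\newcommand{\Op}{\mathsf H}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Spectral asymptotics on a generalized parabolic layer]
{A short proof of the spectral asymptotics for the Dirichlet Laplacian on a generalized parabolic layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exner and Lotoreichik found the rate at which the eigenvalues of the Dirichlet Laplacian on a generalized parabolic layer accumulate at the bottom of the essential spectrum. We give a short, self-contained proof of their formula. A factorization of the transverse energy compares the quadratic form on the end of the layer with a form in separated variables, and no derivative of the curvature appears. The proof uses only the variational principle and Rellich's theorem, and it applies to layers of arbitrary width.
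\end{abstract}

\maketitle

\section{Introduction}

\subsection{State of the art and motivation}
Bending a Dirichlet layer can create eigenvalues below its essential spectrum; see \cite{DEK01,CEK04} and \cite[Chap.~4]{EK}. A circular conical layer has infinitely many of them \cite{ET10}. Their counting function grows logarithmically \cite{DOR15}, as it does for more general cones \cite{OP18}. Exner and Lotoreichik \cite{EL} showed that the growth follows a power law for layers over generalized paraboloids, and they computed the coefficient. The later work \cite{KK24} treats soft layers over such surfaces and proves that the discrete spectrum is infinite, without giving a rate.

As far as we know, the proof in \cite{EL} is the only one available. It splits the operator into angular fibers and estimates the radial and non-radial ones separately. It uses an IMS localization, a straightening whose effective potential contains two derivatives of the curvature, and a rank-one perturbation argument for the resulting Robin condition. It also requires a global injectivity argument and the asymptotics of three derivatives of the arc-length parametrization. The location of the essential spectrum and two one-dimensional eigenvalue estimates are quoted from the literature. The purpose of this note is to replace all this by one comparison of quadratic forms and an elementary count.

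\subsection{Geometric setting}
Fix $k>0$, $\alpha>1$ and $R\ge0$. Let $f\in C^\infty([0,\infty))$ be real-valued, with $f(0)=f'(0)=0$ and $f(x)=kx^\alpha$ for $x\ge R$. The generalized paraboloid and the layer of half-width $a>0$ around it are
\[
 \Sigma:=\{(y,f(|y|)):y\in\dR^2\},\qquad
 \cP:=\{x\in\dR^3:\dist(x,\Sigma)<a\}.
\]
We do not assume that $a$ is small.

\subsection{Definition of the operator}
The Dirichlet Laplacian $\Op$ is the self-adjoint operator in $L^2(\cP)$ with the form $\int_\cP|\nabla\psi|^2$ on $H^1_0(\cP)$. The space $C^1_c(\cP)$ of compactly supported $C^1$ functions is a form core. Since $\Op$ commutes with complex conjugation, we work with real-valued functions throughout.

\subsection{Notation and the main result}
Put $I:=(-a,a)$ and $\mu:=\pi/(2a)$. For $E>0$, let $\cN(E)$ be the rank of the spectral projection of $\Op$ for the interval $(-\infty,\mu^2-E)$. With $\mathsf B$ denoting Euler's beta function, set
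\[
 G(E):=\frac1{2\pi}\,\frac{\alpha k}{2^\alpha}\,
 \frac{\mathsf B\left(\frac32,\frac\alpha2-\frac12\right)}{E^{\frac\alpha2-\frac12}}.
\]

\begin{thm}\label{thm:main}
For every $a>0$ one has $\inf\sigma_{\rm ess}(\Op)=\mu^2$, and the number $\cN(E)$ of eigenvalues below $\mu^2-E$, counted with multiplicity, satisfies
\[
 \lim_{E\searrow0}\frac{\cN(E)}{G(E)}=1.
\]
\end{thm}

\begin{remark}
This is \cite[Thm.~1.2]{EL} without the restriction $a<a_\star(f)$, which is imposed there to make the normal coordinates global.
\end{remark}

We cut the layer far from its vertex and show that the bounded part contributes $O(1)$ eigenvalues. On the remaining end we compare $\Op-\mu^2$ with an operator in separated variables, whose only relevant mode is $-\frac{\mathrm d^2}{\mathrm ds^2}-\frac14(k/s)^{2/\alpha}$. The distant cut, the normal coordinates and this effective operator come from \cite{EL}. So does the multiplication by the square root of the distance to the axis, which was used for cones in \cite{DOR15}.

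The simplification comes from Lemma~\ref{lem:comp}. We leave the Jacobian of the meridian coordinates in the form, as Krej\v ci\v r\'\i k and K\v r\'\i\v z \cite{KK05} did to locate the essential spectrum of curved strips. Replacing this Jacobian directly by $1$ would cost an error of the order of the meridian curvature, which is negligible only for $\alpha>3/2$. We therefore first write the transverse energy as a square, by Jacobi's classical ground-state factorization. The error is then negligible for every $\alpha>1$. Moreover, the only boundary term has a favourable sign and can be dropped.

\section{Preliminaries}
We recall the variational principle in Subsection~\ref{ssec:ind}, introduce coordinates on the end of $\cP$ in Subsection~\ref{ssec:coord}, and treat the one-dimensional problem in Subsection~\ref{ssec:1D}.

\subsection{The index of a quadratic form}\label{ssec:ind}
For a quadratic form $\mathfrak t$ on a vector space $X$, let $\ind(\mathfrak t;X)$ be the supremum of the dimensions of the subspaces on which $\mathfrak t$ is negative definite. For open $U\subset\cP$ put
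\[
 \sQ_E^U[\psi]:=\int_U\big(|\nabla\psi|^2-(\mu^2-E)\psi^2\big)\dd x .
\]
The min-max principle \cite[Sec.~XIII.1]{RS4} states that
\begin{equation}\label{eq:minmax}
 \cN(E)=\ind\big(\sQ_E^\cP;C^1_c(\cP)\big),
\end{equation}
where both sides may be infinite. For finitely many forms $\mathfrak t_j$ on spaces $X_j$ and linear maps $T_j\colon X\to X_j$,
\begin{equation}\label{eq:subadd}
 \mathfrak t\ge\sum_j\mathfrak t_j\circ T_j
 \quad\Longrightarrow\quad
 \ind(\mathfrak t;X)\le\sum_j\ind(\mathfrak t_j;X_j).
\end{equation}
Indeed, take a finite-dimensional space on which $\mathfrak t$ is negative definite. Each $\mathfrak t_j\circ T_j$ is non-negative on a subspace of it of codimension at most $\ind(\mathfrak t_j;X_j)$, and these subspaces have trivial intersection.

\subsection{Coordinates on the end of $\cP$}\label{ssec:coord}
Let $\Gamma(s)=(r(s),z(s))$, $s\ge0$, be the graph of $f$, parametrized by arc length from the origin; thus $r'>0$. Its normal $\nu:=(-z',r')$ and its curvature $\gamma:=f''(r)(1+f'(r)^2)^{-3/2}$ satisfy $\Gamma''=\gamma\nu$ and $\nu'=-\gamma\Gamma'$.

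On $[R,\infty)$ we have $0\le\sqrt{1+f'^2}-f'\le1$, so $s=kr^\alpha+O(r)$ as $s\to\infty$. Also $\gamma=O(r^{1-2\alpha})=o(1/r)$. Hence
\begin{equation}\label{eq:geom}
 rw\to1\quad\text{and}\quad\frac\gamma w\to0\quad\text{as }s\to\infty,
 \qquad\text{where } w(s):=\Big(\frac ks\Big)^{1/\alpha}.
\end{equation}

\begin{lem}\label{lem:near}
There is $p_0>0$ such that, for $s\ge p_0$ and $|u|\le a$, the point $y=\Gamma(s)+u\nu(s)$ has positive first coordinate and $\Gamma(s)$ is the unique point of $\Gamma$ nearest to $y$.
\end{lem}

\begin{proof}
Choose $p_0$ so that $r(p_0)>R+2a$ and so that $a|\gamma|\le\frac12$ wherever $r\ge r(p_0)-2a$. The first claim is then clear. Let $S$ be the set of $\sigma\ge0$ with $\Gamma(\sigma)\in y+[-a,a]^2$. It contains $s$ and lies in the half-line where $r\ge r(p_0)-2a$. Both $r$ and $z$ are monotone on that half-line, so $S$ is an interval. The function $d(\sigma):=\frac12|\Gamma(\sigma)-y|^2$ satisfies $d'(s)=0$ and
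\[
 d''=1+\gamma\,\nu\cdot(\Gamma-y)\ge1-\sqrt2\,a|\gamma|>0\quad\text{on }S.
\]
Outside $S$ we have $d>a^2/2\ge d(s)$. Thus $s$ is the only minimizer of $d$.
\end{proof}

Let $(\rho,x_3,\theta)$ be cylindrical coordinates in $\dR^3$. Rotating a point of $\Sigma$ into the meridian half-plane of $x$ does not increase its distance from $x$, so $\dist(x,\Sigma)=\dist((\rho,x_3),\Gamma)$. Let $\cL(s,u,\theta)$ be the point with angle $\theta$ and $(\rho,x_3)=\Gamma(s)+u\nu(s)$. By Lemma~\ref{lem:near}, the map $\cL$ is injective on $[p_0,\infty)\times\overline I\times\dS^1$, and $\dist(\cL(s,u,\theta),\Sigma)=|u|$ there. The Euclidean metric becomes
\begin{equation}\label{eq:metric}
 J^2\mathrm ds^2+\mathrm du^2+\rho^2\mathrm d\theta^2,
 \qquad J:=1-u\gamma(s)\ge\tfrac12,\qquad\rho=r(s)-uz'(s)>0.
\end{equation}
For $p\ge p_0$, therefore, $\cL$ is a diffeomorphism of
\[
 \Omega_p:=(p,\infty)\times I\times\dS^1
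\]
onto an open set $\cT_p\subset\cP$, which we call the \emph{end}. The faces $u=\pm a$ are mapped outside $\cP$, and $|\cL|\to\infty$ as $s\to\infty$. Hence $\cP\cap\partial\cT_p$ is the cross-section $s=p$.

The remaining part $\cK_p:=\cP\setminus\overline{\cT_p}$ is bounded. Indeed, let $x\in\cP$ and let $\Gamma(s)$ be nearest to $(\rho,x_3)$. If $s>p$, then $(\rho,x_3)-\Gamma(s)$ is normal to $\Gamma$, so $x\in\cT_p$. If $s\le p$, then $|x|<p+a$.

\subsection{The auxiliary one-dimensional operators}\label{ssec:1D}
For $c,p,E>0$ define
\[
 \mathfrak h_c[g]:=\int_p^\infty\Big(g'^2+\big(E-\tfrac14c^2w^2\big)g^2\Big)\dd s .
\]
Let $n_c^{\rm D}(E)\le n_c^{\rm N}(E)$ be its indices on $H^1_0(p,\infty)$ and on $H^1(p,\infty)$. The next statement and its proof by Dirichlet--Neumann bracketing are classical; compare \cite[Sec.~XIII.15]{RS4}.

\begin{lem}\label{lem:1D}
Both indices are finite. For fixed $c$ and $p$, both are asymptotic to $c^\alpha G(E)$ as $E\searrow0$.
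\end{lem}

\begin{proof}
The function $F:=(\frac14c^2w^2-E)_+^{1/2}$ is non-increasing and vanishes for $s\ge L:=k(c/2)^\alpha E^{-\alpha/2}$. The substitution $s=Lt^{\alpha/2}$ gives
\begin{equation}\label{eq:beta}
 \frac1\pi\int_0^\infty F\dd s
 =\frac{\alpha L\sqrt E}{2\pi}\int_0^1(1-t)^{1/2}\,t^{(\alpha-3)/2}\dd t=c^\alpha G(E).
\end{equation}
Fix $\lambda>1$ and put $s_j:=p\lambda^j$ and $\ell_j:=s_{j+1}-s_j$, so that $\ell_{j+1}=\lambda\ell_j$. The number $M$ of indices $j\ge0$ with $s_j<L$ is $O(|\ln E|)$.

On an interval of length $\ell$, the form $\int(g'^2-\kappa^2g^2)$ with constant $\kappa\ge0$ has index within $1$ of $\ell\kappa/\pi$, both on $H^1_0$ and on $H^1$. For a lower bound, use functions vanishing at all $s_j$ and beyond $s_M$. For an upper bound, apply \eqref{eq:subadd} to the restrictions to $(s_j,s_{j+1})$, $j<M$, and discard the non-negative integral over $(s_M,\infty)$. As $F$ is monotone, this gives
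\begin{align*}
 n_c^{\rm D}(E)&\ge\frac1\pi\sum_{j\ge0}\ell_jF(s_{j+1})-M
 \ge\frac1{\pi\lambda}\int_{s_1}^\infty F\dd s-M,\\
 n_c^{\rm N}(E)&\le\frac1\pi\sum_{j\ge0}\ell_jF(s_j)+M
 \le\frac\lambda\pi\int_p^\infty F\dd s+\frac{\ell_0F(p)}\pi+M.
\end{align*}
Since $F\le cw/2$ and $w$ is integrable at $0$, both $F(p)$ and $\int_0^{s_1}F$ are bounded uniformly in $E$. Divide by $G(E)$, use \eqref{eq:beta}, and let first $E\searrow0$ and then $\lambda\searrow1$.
\end{proof}

\section{Bracketing lemma}
We next show that the bounded part of the layer contributes a bounded number of eigenvalues.

\begin{lem}\label{lem:bra}
For each $p>p_0+1$ there is $C_p<\infty$ such that
\[
 \cN(E)\le\ind\big(\sQ_E^{\cT_p};C^1_c(\cP)\big)+C_p\qquad\text{for all }E>0.
\]
\end{lem}

\begin{proof}
We have $\sQ_E^\cP\ge\sQ_E^{\cT_p}+\sQ_0^{\cK_p}$. By \eqref{eq:minmax} and \eqref{eq:subadd}, it suffices to show that $C_p:=\ind(\sQ_0^{\cK_p};C^1_c(\cP))$ is finite. Consider
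\[
 Y:=\big\{\psi|_{\cK_p}:\psi\in C^1_c(\cP),\
 \|\psi\|_{L^2(\cK_p)}\le1,\ \|\nabla\psi\|_{L^2(\cK_p)}\le\mu\big\}.
\]
Let $\zeta$ equal $p-s$ on the collar $p-1<s<p$, and $1$ on the rest of $\cK_p$. For $\psi\in Y$, the functions $\zeta\psi$ are bounded in $H^1_0(\cK_p)$. The functions $(1-\zeta)\psi$ vanish off the collar and are bounded in $H^1$ of the collar, which in our coordinates is the product $(p-1,p)\times I\times\dS^1$. Rellich's theorem applies to both families, so $Y$ is precompact in $L^2(\cK_p)$.

If $\sQ_0^{\cK_p}$ is negative definite on a space of dimension $n$, then $Y$ contains $n$ orthonormal functions. Precompactness bounds $n$.
\end{proof}

\section{Straightening of the end}
For $\psi\in C^1_c(\cP)$ put $v:=(\sqrt\rho\,\psi)\circ\cL$ on $\Omega_p$. This function vanishes near $u=\pm a$ and for large $s$. Writing partial derivatives as subscripts, we define the model form
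\[
 \mathfrak m_c[v]:=\int_{\Omega_p}\Big(v_s^2+v_u^2-\mu^2v^2+w^2v_\theta^2
 +\big(E-\tfrac14c^2w^2\big)v^2\Big).
\]
All integrals over $\Omega_p$ are taken with respect to $\mathrm ds\dd u\dd\theta$.

\begin{lem}\label{lem:comp}
Let $q>1$. If $p$ is large enough, then for all $E>0$
\begin{align}
 \sQ_E^{\cT_p}[\psi]&\ge q^{-1}\mathfrak m_q[v]
 &&\text{for }\psi\in C^1_c(\cP),\label{eq:below}\\
 \sQ_E^{\cT_p}[\psi]&\le q\,\mathfrak m_{1/q}[v]
 &&\text{for }\psi\in C^1_c(\cT_p).\label{eq:above}
\end{align}
\end{lem}

\begin{proof}
\emph{Step 1: the centrifugal term.} Regarding $v$ as a function on $\cT_p$, we have
\[
 \rho|\nabla\psi|^2=|\nabla v|^2-\frac{v\,\partial_\rho v}\rho+\frac{v^2}{4\rho^2}
 =|\nabla v|^2-\frac{v^2}{4\rho^2}-\partial_\rho\Big(\frac{v^2}{2\rho}\Big).
\]
Integrate with respect to $\mathrm d\rho\dd x_3\dd\theta=J\dd s\dd u\dd\theta$, and apply the divergence theorem in each meridian half-plane. The outer normal at $s=p$ is $-\Gamma'(p)$, so the last term contributes
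\[
 \beta:=r'(p)\int_{I\times\dS^1}\frac{v^2}{2\rho}\Big|_{s=p}\dd u\dd\theta\ \ge0 .
\]
By \eqref{eq:metric} we obtain
\begin{equation}\label{eq:form}
 \sQ_E^{\cT_p}[\psi]-\beta=\int_{\Omega_p}\Big(\frac{v_s^2}J+J(v_u^2-\mu^2v^2)
 +\frac J{\rho^2}\big(v_\theta^2-\tfrac14v^2\big)+JEv^2\Big).
\end{equation}

\smallskip
\noindent\emph{Step 2: the transverse energy.} Put $\eta(u):=\mu\tan(\mu u)$ and $Dv:=v_u+\eta v$. From $\eta'=\mu^2+\eta^2$ we get $v_u^2-\mu^2v^2=(Dv)^2-(\eta v^2)_u$. Since $J_u=-\gamma$ and $\int_Ivv_u\dd u=0$, integration by parts gives
\begin{align}
 \int_I(v_u^2-\mu^2v^2)\dd u&=\int_I(Dv)^2\dd u,\label{eq:flat}\\
 \int_IJ(v_u^2-\mu^2v^2)\dd u&=\int_I\big(J(Dv)^2-\gamma\,v\,Dv\big)\dd u.\label{eq:curved}
\end{align}
The cross term satisfies
\begin{equation}\label{eq:cross}
 |\gamma\,v\,Dv|\le\frac{|\gamma|}w\Big((Dv)^2+\tfrac14w^2v^2\Big).
\end{equation}

\smallskip
\noindent\emph{Step 3: comparison.} By \eqref{eq:flat}, $\mathfrak m_c[v]=A-c^2B$, where
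\[
 A:=\int_{\Omega_p}\big(v_s^2+(Dv)^2+w^2v_\theta^2+Ev^2\big),
 \qquad B:=\frac14\int_{\Omega_p}w^2v^2 .
\]
By \eqref{eq:geom} and $|\rho-r|\le a$, the coefficients $J$, $J^{-1}$ and $J(\rho w)^{-2}$ tend to $1$ as $s\to\infty$, uniformly in $u$, while $\gamma/w\to0$. Insert \eqref{eq:curved} into \eqref{eq:form}, use \eqref{eq:cross}, and compare term by term. This yields
\[
 \big|\sQ_E^{\cT_p}[\psi]-\beta-(A-B)\big|\le\delta_p(A+B),
\]
where $\delta_p$ is independent of $\psi$ and $E$, and $\delta_p\to0$ as $p\to\infty$. Once $\delta_p\le1-q^{-1}$, we also have $1+\delta_p\le q$, and therefore
\[
 q^{-1}A-qB\le\sQ_E^{\cT_p}[\psi]-\beta\le qA-q^{-1}B.
\]
Now \eqref{eq:below} follows from $\beta\ge0$, and \eqref{eq:above} follows because $\beta=0$ for $\psi\in C^1_c(\cT_p)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Fix $q\in(1,2]$. Choose $p$ so large that Lemmas~\ref{lem:bra} and~\ref{lem:comp} apply and $w(p)\le\mu$.

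For each $s>p$, the form $\int_{I\times\dS^1}(v_u^2-\mu^2v^2+w^2v_\theta^2)$ is diagonal in the basis of products of $\sin(n\mu(u+a))$, $n\ge1$, with the real Fourier modes of order $m\ge0$ in $\theta$. This basis does not depend on $s$, and the eigenvalues are $(n^2-1)\mu^2+m^2w^2$. The lowest is $0$, with normalized eigenfunction $\varphi:=(2\pi a)^{-1/2}\cos(\mu u)$. All the others are at least $w^2\ge\frac14q^2w^2$, so their modes contribute non-negatively to $\mathfrak m_q$. Hence
\[
 \mathfrak m_q[v]\ge\mathfrak h_q[g],\qquad
 g(s):=\int_{I\times\dS^1}v\varphi\dd u\dd\theta .
\]
Together with \eqref{eq:below}, \eqref{eq:subadd} and Lemma~\ref{lem:bra}, this gives
\begin{equation}\label{eq:upper}
 \cN(E)\le n_q^{\rm N}(E)+C_p .
\end{equation}

For the opposite bound, note that $\psi\mapsto v$ maps $C^1_c(\cT_p)$ bijectively onto $C^1_c(\Omega_p)$. The latter space is dense in $H^1_0(\Omega_p)$, on which $\mathfrak m_{1/q}$ is continuous. Moreover, for $g\in H^1_0(p,\infty)$ we have $g\varphi\in H^1_0(\Omega_p)$ and $\mathfrak m_{1/q}[g\varphi]=\mathfrak h_{1/q}[g]$. Thus \eqref{eq:minmax} and \eqref{eq:above} give
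\begin{equation}\label{eq:lower}
 \cN(E)\ge\ind\big(\mathfrak m_{1/q};C^1_c(\Omega_p)\big)
 =\ind\big(\mathfrak m_{1/q};H^1_0(\Omega_p)\big)\ge n_{1/q}^{\rm D}(E).
\end{equation}

By \eqref{eq:upper}, \eqref{eq:lower} and Lemma~\ref{lem:1D}, the number $\cN(E)$ is finite for every $E>0$, and
\[
 q^{-\alpha}\le\liminf_{E\searrow0}\frac{\cN(E)}{G(E)}
 \le\limsup_{E\searrow0}\frac{\cN(E)}{G(E)}\le q^\alpha .
\]
Letting $q\searrow1$ proves the asymptotic formula. Since $\cN(E)$ is finite and tends to infinity as $E\searrow0$, the spectrum below $\mu^2$ is discrete and accumulates at $\mu^2$. Hence $\inf\sigma_{\rm ess}(\Op)=\mu^2$. \qed

\section{Discussion}
The proof uses only that $f$ is $C^2$, that it is eventually non-decreasing, and that \eqref{eq:geom} holds. Theorem~\ref{thm:main} therefore remains true for every eventually non-decreasing $f\in C^2([0,\infty))$ such that
\[
 \frac{f(x)}{kx^\alpha}\to1\quad\text{and}\quad
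 \frac{xf''(x)}{(1+f'(x)^2)^{3/2}}\to0\qquad\text{as }x\to\infty .
\]
In Subsection~\ref{ssec:coord} one then takes for $R$ any point beyond which $f'\ge0$, and uses $s=f(r)+O(r)$.

Away from the collar, we needed nothing about $\cK_p$ except that it is open and bounded. The same proof thus covers every open set that coincides with $\cP$ outside a ball: one only has to take $p$ so large that $\overline{\cT_{p-1}}$ misses the closed ball. This extension to local perturbations is mentioned without proof in the last section of \cite{EL}.

\end{document}
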